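\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Standing waves of the complex Ginzburg--Landau equation\\ with arbitrary power and angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that the non-variational eigenvalue problem $\Delta u+e^{i\delta}|u|^\alpha u=\lambda u$, $|\lambda|=1$, has infinitely many exponentially decaying solutions in $\R^N$ for all $N\ge2$, $\alpha>0$ and $0<|\delta|<\pi$. They give finite energy standing waves of the complex Ginzburg--Landau equation with no smallness or subcriticality assumption. The solutions concentrate on two large spheres and are found by a degree argument. We also show that on an arbitrary domain, in the absence of linear gain, there are no standing waves if the coefficient of the nonlinear term is close to the imaginary axis.
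\end{abstract}

\section{The problem} \label{sec:problem}

Let $\Omega$ be an open subset of $\R^N$. A standing wave of the complex Ginzburg--Landau equation
\[
\partial_t\phi=e^{i\theta}\Delta\phi+e^{i\gamma}|\phi|^\alpha\phi+k\phi
\]
with Dirichlet boundary condition is a function $\phi(x,t)=e^{i\omega t}u(x)$ such that
\begin{equation} \label{eq:main}
\begin{cases}
e^{i\theta}\Delta u+e^{i\gamma}|u|^\alpha u+ku=i\omega u,\\
\omega\in\R,\quad u\in H^1_0(\Omega)\cap L^{\alpha+2}(\Omega),\quad u\ne0.
\end{cases}
\end{equation}
Both $\omega$ and $u$ are unknown. The equation is understood in the weak sense, with test functions in $H^1_0(\Omega)\cap L^{\alpha+2}(\Omega)$. Our standing hypothesis is
\begin{itemize}
\item[$(H)$] \ $\alpha>0$, \ $\theta,\gamma\in(-\frac\pi2,\frac\pi2)$ \ and \ $k\in\R$.
\end{itemize}
With $\delta:=\gamma-\theta$, the equation takes the form
\begin{equation} \label{eq:eigen}
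\Delta u+e^{i\delta}|u|^\alpha u=\lambda u,
\end{equation}
where $\lambda\in\CC$ is related to $k$ and $\omega$ by
\begin{equation} \label{eq:komega}
k=-\re(e^{i\theta}\lambda),\qquad \omega=\im(e^{i\theta}\lambda).
\end{equation}
If $(\lambda,u)$ solves \eqref{eq:eigen} and $\varrho>0$, then so does $(\varrho^2\lambda,\varrho^{2/\alpha}u(\varrho\,\cdot))$.

The Ginzburg--Landau equation governs the amplitude of weakly unstable waves in hydrodynamics, optics and plasma physics, see \cite{ak,sh}. The angles $\theta$ and $\gamma$ measure linear and nonlinear dispersion, and $k$ is the linear gain. For $\delta\neq0$ the problem is not variational, and the existence of standing waves is described in \cite{cf} as largely open. The known results are of three kinds. On bounded domains there are solutions close to those of a linear problem: Cazenave, Dickstein and Weissler \cite{cdw} found them for $k=0$, any fixed angles and sufficiently small $\alpha$, and bifurcation from the Dirichlet eigenvalues is studied in \cite{cf2}. In $\R^N$ with $k<0$, and in a ball, Cipolatti, Dickstein and Puel \cite{cdp} obtained a solution by perturbing the real ground state, provided $(N-2)\alpha<4$ and $|\delta|$ is sufficiently small. Finally, for $N=1$ there is an explicit solution, which goes back to Hocking and Stewartson \cite{hs} and Pereira and Stenflo \cite{ps}, see also \cite{cf}. To write it down, let $\psi_0\in(-\frac\pi2,\frac\pi2)$ be the unique number with
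\[
\delta=\psi_0+\arctan\Big(\frac{2\tan\psi_0}{\alpha+2}\Big),
\]
and put $\mu_0:=e^{i\psi_0}$, \ $\sigma:=\frac\alpha2\cos\psi_0$, \ $A:=|\mu_0+\sigma|^{1/\alpha}$. Then the pulse
\begin{equation} \label{eq:pulse}
U(x):=A(\cosh\sigma x)^{-\mu_0/\sigma}
\end{equation}
solves \eqref{eq:eigen} on $\R$ with $\lambda=\mu_0^2$.

We show that in higher dimensions there are localized solutions for every power and all non-variational angles.

\begin{theorem} \label{thm:space}
Let $N\ge2$, $\alpha>0$ and $0<|\delta|<\pi$. Then \eqref{eq:eigen} has a sequence of solutions $(\lambda_j,u_j)$ in $\R^N$ such that $|\lambda_j|=1$, $\lambda_j\to\mu_0^2$, and $u_j\in C^2(\R^N)$ is radial and decays exponentially together with its gradient. Moreover, there are $R_j\to\infty$ and $d_j=\frac{\log R_j}{\cos\psi_0}+O(1)$ such that
\[
|u_j(x)|-|U(|x|-R_j)|-|U(|x|-R_j-d_j)|\to0\qquad\text{uniformly in }\R^N.
\]
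\end{theorem}

After rescaling, $|k|$ can be prescribed. The sign of $k$ is decided by the number
\[
D:=(\alpha+4)\cos\gamma-\alpha|\sin(\gamma-\theta)|.
\]

\begin{corollary} \label{cor:space}
Assume $(H)$, and let $N\ge2$, $\theta\ne\gamma$ and $kD<0$. Then \eqref{eq:main} with $\Omega=\R^N$ has a sequence of radial solutions which is unbounded in $L^2(\R^N)$.
\end{corollary}

The next two theorems apply in particular to the case $k=0$ considered in \cite{cdw}.

\begin{theorem} \label{thm:ball}
Assume $(H)$, and let $N\ge2$, $D=0$ and $\Omega=B_1(0)$. Then \eqref{eq:main} has a sequence of radial solutions with $|\omega_j|\to\infty$. Furthermore, for each $\ell\in\mathbb N$ the problem has $\ell$ radial solutions with distinct frequencies whenever $(\theta,\gamma)$ is replaced by a sufficiently close pair of angles.
\end{theorem}

\begin{theorem} \label{thm:none}
Assume $(H)$ and let $N\ge1$. There exists $\varepsilon_0=\varepsilon_0(N,\alpha,\theta)>0$ such that, if $\cos\gamma<\varepsilon_0$ and $k\le0$, then \eqref{eq:main} has no solution on any open set $\Omega\subset\R^N$.
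\end{theorem}

There is no upper bound on $\alpha$ in these statements. If $\theta=\gamma$, $k<0$ and $(N-2)\alpha\ge4$, then the Pohozaev identity rules out smooth exponentially decaying solutions in $\R^N$. By Corollary \ref{cor:space}, infinitely many of them appear after an arbitrarily small change of $\gamma$. Note also that $D>0$ for all $\alpha$ and $\theta$ if $\gamma=0$. Theorem \ref{thm:none} shows that the result of \cite{cdp} cannot be extended to all angles, and that in \cite{cdw} the smallness of $\alpha$ can be neither removed nor made independent of $\gamma$. We do not know whether the curve $D=0$ is the exact boundary of the region of existence in $\R^N$, nor whether the solution with a single peak found in \cite{cdp} continues to all $|\delta|<\pi$. For $\alpha=2$ the curve $D=0$ is familiar from the study of the one-dimensional pulse \cite{aas}.

To prove Theorem \ref{thm:space} we place copies of $U$ on two spheres of radius about $R$. On each of them the curvature creates an error of order $1/R$. For real equations such an error can be balanced by a potential \cite{amn}. Here we balance it by the interaction of the two pulses. The underlying phenomenon is known in one dimension: pulses with oscillating tails form bound states \cite{ma,km}, and a pair whose phases differ by about $\pi/2$ drifts as a whole \cite{aas2,tvz}. We choose the radius, the distance between the spheres and $\arg\lambda$ so that the two effects cancel. This requires a nondegeneracy condition, and the main point is that it holds for \emph{all} $\alpha$ and $\delta\ne0$. The reason is that, modulo the symmetries, the linearization at $U$ reduces to a real Schr\"odinger equation with a P\"oschl--Teller barrier, and such a barrier is never reflectionless.

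In Section \ref{sec:pulse} we collect the properties of $U$ and of the linearized problem. In Section \ref{sec:shell} we follow a radial solution across one sphere. Theorems \ref{thm:space} and \ref{thm:ball} and Corollary \ref{cor:space} are proved in Section \ref{sec:proofs}. Section \ref{sec:none}, which is independent of the preceding ones, contains the proof of Theorem \ref{thm:none}. The nondegeneracy condition is verified in Appendix \ref{app}.

\medskip

\noindent\textbf{Notation.} \ Functions are complex-valued unless otherwise stated, $B_L(y)$ is the open ball of radius $L$ centered at $y$, and $C$ denotes positive constants which may change from line to line. Complex conjugation reverses the signs of $\theta,\gamma,\omega$ and preserves $D$. So in Sections \ref{sec:pulse}--\ref{sec:proofs} and in the appendix we assume that $0<\delta<\pi$, that is, $0<\psi_0<\frac\pi2$. We write
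\begin{gather*}
n:=N-1,\qquad m:=\cos\psi_0,\qquad \nu:=\sin\psi_0,\\
\tau(x):=\tanh\sigma x,\qquad V:=1-\tau^2,\qquad W:=V^{2/\alpha}.
\end{gather*}

\section{Computations for the one-dimensional pulse} \label{sec:pulse}

We have $2\sigma=\alpha m$, \ $\tau'=\sigma V$, \ $V'=-\alpha m\tau V$ and $W'=-2m\tau W$. By the choice of $\psi_0$ and $A$,
\[
\Lambda:=e^{i\delta}A^\alpha=\mu_0(\mu_0+\sigma).
\]
Since $U'=-\mu_0\tau U$ and $|U|^\alpha=A^\alpha V$, we obtain $U''=(\mu_0^2-\Lambda V)U$, which is \eqref{eq:eigen} with $\lambda=\mu_0^2$. Also,
\[
e^{\mu_0|x|}U(x)\to c:=2^{\mu_0/\sigma}A\qquad\text{as }|x|\to\infty.
\]

\begin{lemma} \label{lem:sign}
The numbers $\cos(\theta+2\psi_0)$ and $D$ have the same sign. If $D=0$, then $\theta+2\psi_0=\frac\pi2$.
\end{lemma}

\begin{proof}
Let $\chi:=2\psi_0-\delta=\psi_0-\arg(\mu_0+\sigma)\in(0,\frac\pi2)$, so that $\theta+2\psi_0=\gamma+\chi$. We have
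\[
\sin\chi=\frac{\sigma\nu}{|\mu_0+\sigma|}\qquad\text{and}\qquad \sin\delta=\frac{(2m+\sigma)\nu}{|\mu_0+\sigma|}.
\]
Hence $\sin\chi=\frac\alpha{\alpha+4}\sin\delta$ and $D=(\alpha+4)(\cos\gamma-\sin\chi)$. If $\gamma\ge0$, then $D$ has the sign of $\frac\pi2-\gamma-\chi$ and the conclusion follows. If $\gamma<0$, then $\cos(\gamma+\chi)>0$. In this case $\delta<\gamma+\frac\pi2<\frac\pi2$, so $\sin\delta<\cos\gamma$ and $D>0$ as well.
\end{proof}

Consider the real operator
\[
\cL y:=y''+\nu^2\big(4-(\alpha+4)V\big)y.
\]
As $V$ is integrable, all solutions of $\cL y=h$ with $h\in L^1(\R)$ are bounded together with their derivatives. Let $J$ be the solution of $\cL J=0$ such that $e^{2i\nu x}(J,J')\to(1,-2i\nu)$ as $x\to+\infty$. Put
\[
c_0:=4^{-1-2/\alpha}\nu^{-1},\qquad c_1:=(\alpha+4)\big(\nu^2+\tfrac{\alpha+2}2m^2\big),\qquad c_2:=\tfrac12n\alpha\nu.
\]
These numbers are positive because $N\ge2$. Define
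\begin{equation} \label{eq:ab}
a:=-c_0c_1\int_\R J\tau VW,\qquad b:=c_0c_2\int_\R JVW.
\end{equation}
The following fact is proved in Appendix \ref{app}.

\begin{proposition} \label{prop:nondeg}
$\re(a\bar b)\ne0$. In particular, $b\ne0$.
\end{proposition}

The system in the next lemma will arise from linearization at $U$. The terms containing $\eta$ come from a change of $\arg\lambda$, and the last term comes from the curvature.

\begin{lemma} \label{lem:linear}
Let $\eta\in\R$ and let $(S,G)$ be a real solution of
\begin{equation} \label{eq:SG}
\begin{cases}
S'=2m\tau S-\nu G-\frac12(\alpha+4)m\eta V,\\
G'=2m\tau G+\nu(4\tau^2-\alpha V)S-(\alpha+4)\nu\eta\tau V\pm\frac12n\alpha V
\end{cases}
\end{equation}
such that $W(|S|+|G|)\to0$ as $x\to-\infty$. Then
\[
\lim_{x\to+\infty}U^2(G-2i\tau S)=4c^2(a\eta\pm b).
\]
\end{lemma}

\begin{proof}
Let $y:=WS$. Since $4\tau^2-\alpha V=4-(\alpha+4)V$, the system becomes
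\begin{align*}
y'&=-\nu WG-\tfrac12(\alpha+4)m\eta VW,\\
(WG)'&=\nu\big(4-(\alpha+4)V\big)y-(\alpha+4)\nu\eta\tau VW\pm\tfrac12n\alpha VW.
\end{align*}
Differentiating the first equation and using $(VW)'=-(\alpha+2)m\tau VW$, we get
\[
\cL y=(c_1\eta\tau\mp c_2)VW.
\]
Moreover, $y,y'\to0$ as $x\to-\infty$. Integration of $(Jy'-J'y)'=J\cL y$ therefore gives
\[
\lim_{x\to+\infty}e^{-2i\nu x}(y'+2i\nu y)=\int_\R J\cL y=-c_0^{-1}(a\eta\pm b).
\]
On the other hand, as $x\to+\infty$,
\[
W(G-2i\tau S)=-\nu^{-1}(y'+2i\nu y)+o(1),\qquad U^2/W=4^{-2/\alpha}c^2e^{-2i\nu x}+o(1).
\]
Multiplying these two expressions we obtain the conclusion.
\end{proof}

\section{Crossing one sphere} \label{sec:shell}

Let $\mu:=e^{i\psi}$, where $\psi$ lies in a fixed compact neighborhood of $\psi_0$ in $(0,\frac\pi2)$. For radial functions and $\lambda=\mu^2$, equation \eqref{eq:eigen} reads
\begin{equation} \label{eq:radial}
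u''+\frac nru'+e^{i\delta}|u|^\alpha u=\mu^2u.
\end{equation}
We shall cross the sphere $r=R$ outwards with a solution $u_+$ and inwards with a solution $u_-$. Put
\begin{equation} \label{eq:wdef}
w_\pm(x):=(1\pm x/R)^{n/2}u_\pm(R\pm x).
\end{equation}
Then \eqref{eq:radial} is equivalent to the following equation for $w=w_\pm$:
\begin{equation} \label{eq:w}
w''=(\mu^2+q-\Lambda v)w,\qquad q:=\frac{n(n-2)}{4(R\pm x)^2},\qquad v:=\frac{|w|^\alpha}{A^\alpha(1\pm x/R)^{n\alpha/2}}.
\end{equation}

\begin{lemma} \label{lem:ends}
For large $R$, equation \eqref{eq:radial} has a solution $u_+$ on $[0,R-\sqrt R]$ with $u_+'(0)=0$, and a solution $u_-$ on $[R+\sqrt R,\infty)$ which decays exponentially together with $u_-'$. The number $u_+(0)$ and the Cauchy data of $u_\pm$ at $R\mp\sqrt R$ are continuous functions of $(\psi,R)$. As $R\to\infty$ we have, uniformly in $\psi$, that $\sup|u_\pm|\to0$ on these intervals and
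\begin{equation} \label{eq:initial}
e^{\mu\sqrt R}\,(w_\pm,w_\pm')(-\sqrt R)=c\,(1,\mu)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the regular solution of $Y''+\frac nrY'=\mu^2Y$ with $Y(0)=1$, and let $Z:=r^{n/2}Y$. This is a multiple of $\sqrt r\,I_{(n-1)/2}(\mu r)$. By the asymptotics of the modified Bessel functions \cite[Section 10.40]{nist}, $e^{-\mu r}(Z,Z')\to c_\mu(1,\mu)$ as $r\to\infty$, uniformly in $\psi$, where $c_\mu\ne0$ is continuous in $\mu$. Let $u_+$ be the solution of \eqref{eq:radial} with
\[
u_+(0)=c\,c_\mu^{-1}R^{n/2}e^{-\mu R},\qquad u_+'(0)=0.
\]
The function $\widetilde Y:=u_+/u_+(0)$ satisfies the equation for $Y$ with $\mu^2$ replaced by $\mu^2-e^{i\delta}|u_+|^\alpha$. Let $[0,r_1]$ be the largest subinterval of $[0,R-\sqrt R]$ on which $|u_+|^\alpha\le R^{-2}$. For $r\le\min\{1,r_1\}$, the integrated equation and Gronwall's inequality give $(\widetilde Y,\widetilde Y')=(Y,Y')+O(R^{-2})$. The equation $Z''=(\mu^2+\frac{n(n-2)}{4r^2})Z$ is an integrable perturbation of $Z''=\mu^2Z$ on $[1,\infty)$, so its evolution matrix from $t$ to $r\ge t\ge1$ has norm at most $Ce^{(r-t)\re\mu}$. By variation of constants and Gronwall's inequality, $\widetilde Z:=r^{n/2}\widetilde Y$ satisfies
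\[
e^{-r\re\mu}\big(|\widetilde Z-Z|+|\widetilde Z'-Z'|\big)\le CR^{-1}\qquad\text{for }1\le r\le r_1.
\]
Thus $|u_+|\le CR^{n/2}e^{-\sqrt R\re\mu}$ on $[0,r_1]$. For large $R$ this forces $r_1=R-\sqrt R$, and the assertions about $u_+$ follow.

We look for $u_-$ in the form $u_-(r)=c\,(R/r)^{n/2}e^{-\mu(r-R)}y(r)$, where
\[
y(r)=1+\int_r^\infty\frac{1-e^{-2\mu(t-r)}}{2\mu}\Big(\frac{n(n-2)}{4t^2}-e^{i\delta}|u_-(t)|^\alpha\Big)y(t)\,dt.
\]
If $|y|\le2$, the expression in parentheses has norm $O(R^{-1})$ in $L^1(R+\sqrt R,\infty)$. So for large $R$ the right-hand side is a contraction on the set of continuous functions with $\sup|y-1|\le1$. After a shift of the variable by $R+\sqrt R$, it depends continuously on $(\psi,R)$, and hence so does its fixed point. The fixed point satisfies $(y,y')=(1,0)+O(R^{-1})$, which gives the remaining assertions.
\end{proof}

We extend $w_\pm$ to the right as maximal solutions of \eqref{eq:w}, and split them into a decaying and a growing part,
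\[
P_\pm:=\tfrac12\big(w_\pm-\mu^{-1}w_\pm'\big),\qquad Q_\pm:=\tfrac12\big(w_\pm+\mu^{-1}w_\pm'\big).
\]
The next proposition identifies the growing part which is produced while the pulse is crossed.

\begin{proposition} \label{prop:cross}
Let $(\psi,R,X)$ run through a sequence such that
\[
R\to\infty,\qquad R(\psi-\psi_0)\to\eta\in\R,\qquad R^{-1}e^{2\mu_0X}\to T\in\CC\smallsetminus\{0\},
\]
where $X\in\R$. Then eventually $w_\pm$ is defined on $[-\sqrt R,X]$ and satisfies $|w_\pm(x)|\le Ce^{-m|x|}$ there. Moreover, $w_\pm\to U$ in $C^1_{\rm loc}(\R)$,
\[
e^{\mu_0X}P_\pm(X)\to c\qquad\text{and}\qquad \frac{Q_\pm(X)}{P_\pm(X)}\to(a\eta\pm b)T.
\]
\end{proposition}

\begin{proof}
We omit the subscript $\pm$. It suffices to show that each subsequence has a further subsequence for which the conclusions hold. Note that $X=\frac{\log R}{2m}+O(1)$, so all points considered below satisfy $|x|\le\sqrt R$. By \eqref{eq:w},
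\[
P'+\mu P=-(Q'-\mu Q)=-\frac{q-\Lambda v}{2\mu}\,(P+Q),
\]
and therefore
\begin{equation} \label{eq:PQ}
|P'+\mu_0P|+|Q'-\mu_0Q|\le C(v+R^{-1})(|P|+|Q|).
\end{equation}

\noindent\emph{Step 1. Convergence to the pulse.}\\
By \eqref{eq:initial}, the value of $e^{-\mu_0x}(P,Q)$ at $x=-\sqrt R$ tends to $(0,c)$. As long as $|P|+|Q|\le2|c|e^{mx}$, we have $v\le Ce^{\alpha mx}$, and integrating \eqref{eq:PQ} we get
\[
|e^{-\mu_0x}P|+|e^{-\mu_0x}Q-c|\le Ce^{\alpha mx}+o(1).
\]
Hence there is $L_0>0$ such that these bounds, and the bound $v\le\frac12$, eventually hold on all of $[-\sqrt R,-L_0]$. Passing to a subsequence, $w$ converges in $C^1_{\rm loc}((-\infty,-L_0])$ to a function $e^{\mu_0x}y(x)$, where $y$ is bounded and
\[
y(x)=c-e^{i\delta}\int_{-\infty}^x\frac{1-e^{-2\mu_0(x-t)}}{2\mu_0}\,e^{\alpha mt}|y(t)|^\alpha y(t)\,dt.
\]
By Gronwall's inequality this equation has only one bounded solution, so the limit is $U$. Continuous dependence on the data at $-L_0$ now shows that $w\to U$ in $C^1_{\rm loc}(\R)$.

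\medskip

\noindent\emph{Step 2. A quantity which vanishes on the pulse.}\\
Consider the $C^1$ function
\[
E:=(1-v)w^2-\mu^{-2}(w')^2=4PQ-vw^2.
\]
At points where $w\ne0$ put
\[
z:=-\frac{w'}{\mu w},\qquad s:=\im z,\qquad f:=\frac E{w^2}=1-z^2-v.
\]
Let $\beta:=\Lambda/\mu-\mu$. From \eqref{eq:w} and the identity $v'/v=-\alpha\re(\mu z)\mp\frac{n\alpha}{2(R\pm x)}$ we obtain
\begin{equation} \label{eq:zf}
z'=-\mu f+\beta v-\frac q\mu,\qquad f'=2\mu zf+v\Gamma+\frac{2qz}\mu,\qquad E'=w^2\Big(v\Gamma+\frac{2qz}\mu\Big),
\end{equation}
where
\[
\Gamma:=-2\beta z+\alpha\re(\mu z)\pm\frac{n\alpha}{2(R\pm x)}.
\]
Since $-2\sigma z+\alpha\re(\mu_0z)=-i\alpha\bar\mu_0s$, expansion in $\psi$ gives
\begin{equation} \label{eq:expand}
\begin{aligned}
\beta&=\sigma-i(2\mu_0+\sigma)(\psi-\psi_0)+O(R^{-2}),\\
\Gamma&=-i\alpha\bar\mu_0s+(\psi-\psi_0)\big[2i(2\mu_0+\sigma)z+\alpha\re(i\mu_0z)\big]\pm\frac{n\alpha}{2(R\pm x)}+O(R^{-2}|z|).
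\end{aligned}
\end{equation}
For real $z$ the expression in square brackets equals $i(\alpha+4)\mu_0z$.

Suppose that $v\le\frac12$. In the product $-f=(z-\sqrt{1-v})(z+\sqrt{1-v})$ one factor has modulus at least $\sqrt{1-v}$ and the other at least $|s|$. So $|s|\le\sqrt2\,|f|$. Moreover, $|z|\le1+|f|$. It follows from \eqref{eq:zf} and \eqref{eq:expand} that
\begin{equation} \label{eq:E}
|E'|\le C(v+R^{-2})|E|+C(R^{-1}v+R^{-2})|w|^2\qquad\text{wherever }v\le\tfrac12.
\end{equation}
This is also true at the zeros of $w$, because $E'$ vanishes there. Since $|E(-\sqrt R)|\le Ce^{-2m\sqrt R}$, Step 1 and Gronwall's inequality yield
\begin{equation} \label{eq:Eleft}
R\,|E(x)|\le Ce^{(\alpha+2)mx}+o(1)\qquad\text{for }-\sqrt R\le x\le-L_0.
\end{equation}

\noindent\emph{Step 3. The linearized problem.}\\
On each compact interval we eventually have $w\ne0$, and $z\to\tau$, $v\to V$ uniformly. Let $g:=\re f$, so that $f=g-2is\re z$. Take the imaginary part of the first equation in \eqref{eq:zf} and the real part of the second one, and insert \eqref{eq:expand}. We see that $(Rs,Rg)$ satisfies an inhomogeneous linear system whose coefficients and right-hand side converge, locally uniformly, to those of \eqref{eq:SG}. By \eqref{eq:Eleft} and the inequality $|s|\le\sqrt2\,|f|$, the values of $(Rs,Rg)$ at $-L_0$ are bounded. So, along a subsequence, $(Rs,Rg)$ converges locally uniformly to a solution $(S,G)$ of \eqref{eq:SG}. As $|U|^2=A^2W$, the same two estimates give $W(|S|+|G|)\le Ce^{(\alpha+2)mx}$ for $x\le-L_0$. Therefore Lemma \ref{lem:linear} applies, and
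\begin{equation} \label{eq:Elimit}
RE\to\cE:=U^2(G-2i\tau S)\quad\text{locally uniformly},\qquad \lim_{x\to+\infty}\cE(x)=4c^2(a\eta\pm b).
\end{equation}

\noindent\emph{Step 4. The interval behind the pulse.}\\
Let $M:=1+\sup_{x\ge0}|\cE(x)|$. Since $R^{-1}e^{2mX}$ is bounded, we can fix $K\ge2$ such that
\begin{equation} \label{eq:K}
2MR^{-1}\le\tfrac14K|c|^2e^{-2mx}\qquad\text{for }x\le X.
\end{equation}
Fix a large number $L$. By Step 1 and \eqref{eq:Elimit}, eventually $|e^{\mu_0L}P(L)-c|<\frac14|c|$, $|Q(L)|<|P(L)|$ and $R|E(L)|<M$. Let $[L,x_1]$ be the largest subinterval of $[L,X]$ on which $w$ exists and
\begin{equation} \label{eq:boot}
|e^{\mu_0x}P-c|\le\tfrac12|c|,\qquad |Q|\le K|P|,\qquad R|E|\le2M.
\end{equation}
On this interval $|w|+|w'|\le Ce^{-mx}$ and $v\le Ce^{-\alpha mx}\le\frac12$, with $C$ independent of $L$. Integrating \eqref{eq:PQ} and \eqref{eq:E} and using $X/R\to0$, we find that
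\begin{equation} \label{eq:variation}
|e^{\mu_0x}P(x)-e^{\mu_0L}P(L)|+R\,|E(x)-E(L)|\le Ce^{-\alpha mL}+o(1).
\end{equation}
Furthermore,
\begin{equation} \label{eq:ratio}
\frac QP=\frac E{4P^2}+\frac{vw^2}{4P^2}=\frac E{4P^2}+O(e^{-\alpha mx}),
\end{equation}
and $|E/4P^2|\le K/4$ by \eqref{eq:K}. Hence, if $L$ is large enough, all the inequalities in \eqref{eq:boot} are eventually strict on $[L,x_1]$. So $x_1=X$.

Now we take $x=X$ in \eqref{eq:variation}, pass to the limit along the sequence and then let $L\to\infty$. In view of Step 1 and \eqref{eq:Elimit}, this gives $e^{\mu_0X}P(X)\to c$ and $RE(X)\to4c^2(a\eta\pm b)$. The limit of $Q(X)/P(X)$ follows from \eqref{eq:ratio}.
\end{proof}

\section{Proof of Theorems \ref{thm:space} and \ref{thm:ball}} \label{sec:proofs}

We use the number $T$ of Proposition \ref{prop:cross} as an unknown. Let $\mathcal D\subset\CC\smallsetminus\{0\}$ be a closed disc and fix a continuous branch of the argument on it. For $T\in\mathcal D$ and $j\in\mathbb N$ put
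\begin{equation} \label{eq:param}
X=X_j(T):=\frac{\arg T+2\pi j}{2\nu},\qquad R=R_j(T):=\frac{e^{2mX}}{|T|}.
\end{equation}
Then $R^{-1}e^{2\mu_0X}=T$, and $R\to\infty$ as $j\to\infty$, uniformly on $\mathcal D$.

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $\mathcal D$ be centered at $i/b$. For $(\eta,T)\in[-1,1]\times\mathcal D$ define $X$ and $R$ by \eqref{eq:param} and set
\[
\psi:=\psi_0+\eta/R,\qquad \widetilde R:=R+2X,\qquad \kappa:=(\widetilde R/R)^{n/2}.
\]
We take the solution $u_+$ corresponding to $(\psi,R)$ and the solution $u_-$ corresponding to $(\psi,\widetilde R)$. As $\widetilde R/R\to1$, Proposition \ref{prop:cross} applies to both of them along any convergent sequence of points $(\eta,T)$. Thus, for large $j$ and all $(\eta,T)$, both solutions reach the point $r=R+X=\widetilde R-X$, and $P_\pm(X)\ne0$.

In what follows all functions of $x$ are evaluated at $X$. By \eqref{eq:wdef}, the solutions $u_+$ and $e^{i\varphi}u_-$, $\varphi\in\R$, have the same Cauchy data at $r=R+X$ if and only if $w_+=\kappa e^{i\varphi}w_-$ and $w_+'=-\kappa e^{i\varphi}w_-'$. Equivalently,
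\[
P_+=\kappa e^{i\varphi}Q_-\qquad\text{and}\qquad Q_+=\kappa e^{i\varphi}P_-.
\]
Such a $\varphi$ exists precisely when $(\eta,T)$ is a zero of the continuous map
\[
\Psi_j:[-1,1]\times\mathcal D\to\R\times\CC,\qquad \Psi_j(\eta,T):=\Big(\frac{\kappa|Q_-|}{|P_+|}-1,\ \frac{Q_+Q_-}{P_+P_-}-1\Big).
\]
By Proposition \ref{prop:cross}, $\Psi_j$ converges uniformly to
\[
\Psi(\eta,T):=\big(|a\eta-b|\,|T|-1,\ (a^2\eta^2-b^2)T^2-1\big).
\]
We have $\Psi(0,i/b)=0$. At this point the second component has vanishing derivative with respect to $\eta$, and its complex derivative with respect to $T$ is $-2ib$. Hence the Jacobian determinant of $\Psi$ equals
\[
-\frac{\re(a\bar b)}{|b|^2}\cdot4|b|^2=-4\re(a\bar b),
\]
which is not zero by Proposition \ref{prop:nondeg}. So the Brouwer degree of $\Psi$ on a small ball around $(0,i/b)$ is $\pm1$. The same is true of $\Psi_j$ for large $j$, and therefore $\Psi_j$ has a zero $(\eta_j,T_j)$.

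Joining $u_+$ and $e^{i\varphi}u_-$ we obtain a radial solution $u_j\in C^2(\R^N)$ of \eqref{eq:eigen} with $\lambda_j=e^{2i\psi}\to\mu_0^2$. By Lemma \ref{lem:ends} it decays exponentially together with its gradient. Let $R_j:=R_j(T_j)$ and $d_j:=2X_j(T_j)=m^{-1}\log R_j+O(1)$. The uniform description of $|u_j|$ follows from Proposition \ref{prop:cross} for $R-\sqrt R\le|x|\le\widetilde R+\widetilde R^{1/2}$, and from Lemma \ref{lem:ends} for the remaining $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
We have $\re(e^{i\theta}\lambda_j)\to\cos(\theta+2\psi_0)$. By Lemma \ref{lem:sign} this limit has the sign of $-k$. So $\varrho_j:=(-k/\re(e^{i\theta}\lambda_j))^{1/2}$ is well defined for large $j$ and has a positive limit. According to \eqref{eq:komega}, the function $\varrho_j^{2/\alpha}u_j(\varrho_j\,\cdot)$ solves \eqref{eq:main} with the given $k$ and $\omega=\varrho_j^2\im(e^{i\theta}\lambda_j)$. The square of its $L^2$-norm is at least $C^{-1}R_j^{N-1}$.
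\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Since $D=0$, we have $\theta\ne\gamma$, and $\theta+2\psi_0=\frac\pi2$ by Lemma \ref{lem:sign}. Let $\mathcal D$ be centered at $-1/b$. For $T\in\mathcal D$ and large $j$ define $X$ and $R$ by \eqref{eq:param} and set
\begin{equation} \label{eq:psiball}
\varrho:=R+X,\qquad \psi:=\frac\pi4-\frac\theta2+\frac12\arcsin\frac k{\varrho^2}.
\end{equation}
Then $k=-\varrho^2\cos(\theta+2\psi)$ and $R(\psi-\psi_0)\to0$. By Proposition \ref{prop:cross},
\[
\frac{w_+(X)}{P_+(X)}=1+\frac{Q_+(X)}{P_+(X)}\to1+bT\qquad\text{uniformly on }\mathcal D.
\]
As $P_+(X)$ does not vanish on $\mathcal D$, the continuous function $T\mapsto u_+(\varrho)$ has winding number $1$ on $\partial\mathcal D$ for large $j$. So it has a zero. There, $\varrho^{2/\alpha}u_+(\varrho\,\cdot)$ solves \eqref{eq:main} in $B_1(0)$ with $\omega=(\varrho^4-k^2)^{1/2}$, and this number tends to infinity with $j$.

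To prove the last assertion, fix $\ell$ large values of $j$ for which the ranges of $\varrho$ over $\mathcal D$ are disjoint. For angles $(\theta',\gamma')$ close to $(\theta,\gamma)$, keep $\varrho$ and $u_+(0)$ as the same functions of $T$, define $\psi$ by \eqref{eq:psiball} with $\theta'$ in place of $\theta$, and solve \eqref{eq:radial} with $\delta=\gamma'-\theta'$. By continuous dependence on parameters, the solution exists on $[0,\varrho]$ and the $\ell$ winding numbers are unchanged. This gives $\ell$ solutions with distinct frequencies.
\end{proof}

\section{Proof of Theorem \ref{thm:none}} \label{sec:none}

In this section $C$ depends only on $N$, $\alpha$ and $\theta$. Suppose that $(\omega,u)$ solves \eqref{eq:main} with $k\le0$. We extend $u$ by zero to $\R^N$ and write $\rho:=|u|$, $\varepsilon:=\cos\gamma$. Rescaling changes $\Omega$ but not the sign of $k$, so we may assume that $\int\rho^{\alpha+2}=\int\rho^2$. Testing \eqref{eq:eigen} with $u$ then shows that $\im\lambda=\sin\delta$. Put
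\[
\Phi(\rho):=\frac{\rho^2(\rho^\alpha-1)^2}{\rho^\alpha+1},\qquad F:=|\nabla u|^2+\Phi(\rho).
\]
The idea is that for small $\varepsilon$ the modulus $\rho$ must stay close to the zeros $0$ and $1$ of $\Phi$, while $F$ is too small to allow an interface between them.

\begin{lemma} \label{lem:upper}
If $\varepsilon$ is small enough, depending on $\alpha$ and $\theta$, then
\[
\int\zeta^2F\le C\int\big(|\nabla\zeta|^2+\varepsilon\zeta^2\big)\rho^2
\]
for every bounded Lipschitz function $\zeta:\R^N\to\R$.
\end{lemma}

\begin{proof}
We test \eqref{eq:main} with $\zeta^2u$ and take the real part. Since $k\le0$,
\[
\cos\theta\int\zeta^2|\nabla u|^2\le\varepsilon\int\zeta^2\rho^{\alpha+2}+2\int|\zeta|\,|\nabla\zeta|\,\rho\,|\nabla u|.
\]
As $\rho^{\alpha+2}\le C(\rho^2+\Phi(\rho))$, it follows that
\begin{equation} \label{eq:real}
\int\zeta^2|\nabla u|^2\le C\varepsilon\int\zeta^2\big(\rho^2+\Phi(\rho)\big)+C\int|\nabla\zeta|^2\rho^2.
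\end{equation}
The map $h(z):=\frac{|z|^\alpha-1}{|z|^\alpha+1}z$ is of class $C^1$ on $\CC$ and has bounded derivative, so $\zeta^2h(u)$ is an admissible test function. We use it in \eqref{eq:eigen} and take the imaginary part. Since $\im\lambda=\sin\delta$,
\begin{equation} \label{eq:imag}
|\sin\delta|\int\zeta^2\Phi(\rho)\le C\int\zeta^2|\nabla u|^2+C\int|\nabla\zeta|^2\rho^2.
\end{equation}
For small $\varepsilon$ we have $|\sin\delta|\ge|\sin\gamma|\cos\theta-\varepsilon\ge\frac12\cos\theta$. Inserting \eqref{eq:real} into \eqref{eq:imag} and absorbing the term $C\varepsilon\int\zeta^2\Phi(\rho)$, we obtain the required bound for $\int\zeta^2\Phi(\rho)$. The bound for the gradient then follows from \eqref{eq:real}.
\end{proof}

The lower bound for $F$ is a form of the Modica--Mortola estimate \cite{mm}.

\begin{lemma} \label{lem:lower}
Let $B$ be a ball of radius $L\ge1$ such that $|B\cap\{\rho>\frac14\}|\le\frac12|B|$. Then $\int_B\rho^2\le CL\int_BF$.
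\end{lemma}

\begin{proof}
The function $\chi:=\min\{(\rho-\frac14)^+,\frac14\}$ vanishes on at least half of $B$. Since $\Phi$ has a positive minimum on $[\frac14,\frac12]$, we have $|\nabla\chi|\le C|\nabla u|\,\Phi(\rho)^{1/2}\le CF$. By the Poincar\'e inequality in $L^1$,
\[
|B\cap\{\rho\ge\tfrac12\}|\le4\int_B\chi\le CL\int_B|\nabla\chi|\le CL\int_BF.
\]
This bounds the integral of $\rho^2$ over $B\cap\{\frac12\le\rho\le2\}$. On the rest of $B$ we have $\rho^2\le C\Phi(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Let $L$ be large, depending only on $N$, $\alpha$ and $\theta$, and suppose that $\varepsilon<\varepsilon_0:=L^{-2}$. We apply Lemma \ref{lem:upper} with $\zeta(x):=e^{-|x-y|/L}$. Since $\rho^2\le C(1+\Phi(\rho))$, it gives $\int\zeta^2F\le CL^{-2}\int\zeta^2(1+F)$. Hence
\[
\int_{B_L(y)}F\le CL^{N-2}\qquad\text{for every }y\in\R^N.
\]
Let $p(y):=|B_L(y)\cap\{\rho>\frac14\}|\,/\,|B_L(y)|$. If $p(y)=\frac12$ for some $y$, then Lemma \ref{lem:lower} yields
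\[
\tfrac1{32}|B_L(y)|\le\int_{B_L(y)}\rho^2\le CL^{N-1},
\]
which is false for large $L$. The function $p$ is continuous, and it tends to $0$ at infinity because $u\in L^2(\R^N)$. So $p<\frac12$ everywhere, and Lemma \ref{lem:lower} applies to every ball $B_L(y)$. Integrating its conclusion with respect to $y$ and using Lemma \ref{lem:upper} with $\zeta=1$, we arrive at
\[
\int\rho^2\le CL\int F\le CL\varepsilon\int\rho^2\le CL^{-1}\int\rho^2.
\]
For large $L$ this implies $u=0$, a contradiction.
\end{proof}

\appendix
\section{The P\"oschl--Teller barrier} \label{app}

Here we prove Proposition \ref{prop:nondeg}. The equation $\cL y=0$ is solvable in hypergeometric functions, and its scattering theory is classical, see \cite[\S25]{ll}. The two facts we need have short direct proofs.

Let $Y_0$ be the even solution of $\cL y=0$ with $Y_0(0)=1$, and let $Y_1$ be the odd one with $Y_1'(0)=1$. Both are real and bounded.

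\begin{lemma} \label{lem:moments}
$M_l(p):=\int_\R Y_l\,\tau^lV^p>0$ for $l=0,1$ and every $p>0$.
\end{lemma}

\begin{proof}
For $l=0,1$ we have
\[
(\tau^lV^p)''=\sigma^2\tau^l\big(4p^2V^p-(2p+l)(2p+l+1)V^{p+1}\big).
\]
Multiplying $\cL Y_l=0$ by $\tau^lV^p$ and integrating by parts, we get
\[
4(\sigma^2p^2+\nu^2)\,M_l(p)=\big(\sigma^2(2p+l)(2p+l+1)+(\alpha+4)\nu^2\big)\,M_l(p+1).
\]
So $M_l(p)$ and $M_l(p+1)$ have the same sign. The bounded function $Y_l\tau^l$ is positive in a punctured neighborhood of $0$, and $V$ is an integrable, strictly decreasing function of $|x|$. Hence $M_l(p)>0$ for large $p$, and therefore for all $p>0$.
\end{proof}

The next lemma says that the barrier is not reflectionless.

\begin{lemma} \label{lem:reflection}
$\re\big(J'(0)\overline{J(0)}\big)\ne0$.
\end{lemma}

\begin{proof}
Let $\xi:=\frac12(1-\tau(x))\in(0,1)$ and $\kappa_0:=(\alpha+4)\nu^2/\sigma^2>0$. A function $e^{-2i\nu x}H(\xi)$ solves $\cL y=0$ if and only if
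\begin{equation} \label{eq:hyper}
\xi(1-\xi)H''+(1+2i\nu/\sigma-2\xi)H'-\kappa_0H=0.
\end{equation}
The solution $J$ corresponds to the power series $H=\sum_{l\ge0}h_l\xi^l$ with $h_0=1$ and
\[
(l+1)(l+1+2i\nu/\sigma)\,h_{l+1}=\big(l(l+1)+\kappa_0\big)\,h_l.
\]
Since $\kappa_0>0$, no coefficient vanishes, and the radius of convergence is exactly $1$.

The solutions $J$ and $\bar J$ are linearly independent, so $J(0)\ne0$. Suppose that $J'(0)/J(0)$ is purely imaginary. Then the solutions $J(-x)$ and $\overline{J(x)}$ have the same logarithmic derivative at $0$ and are thus proportional. This means that $H(1-\xi)$ is a multiple of $\sum\bar h_l\xi^l$ for $\xi\in(0,1)$. Hence $H$ extends holomorphically to a neighborhood of $1$. It also extends across all other points of the unit circle, because they are regular points of \eqref{eq:hyper}. So its radius of convergence exceeds $1$, a contradiction.
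\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
We have $J=J(0)Y_0+J'(0)Y_1$ and $VW=V^p$ with $p=1+\frac2\alpha$. By \eqref{eq:ab} and parity,
\[
a=-c_0c_1M_1(p)\,J'(0),\qquad b=c_0c_2M_0(p)\,J(0).
\]
The conclusion follows from Lemmas \ref{lem:moments} and \ref{lem:reflection}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aas} N. Akhmediev, V.V. Afanasjev and J.M. Soto-Crespo, Singularities and special soliton solutions of the cubic-quintic complex Ginzburg--Landau equation, Phys. Rev. E 53 (1996), 1190--1201.

\bibitem{aas2} N. Akhmediev, A. Ankiewicz and J.M. Soto-Crespo, Multisoliton solutions of the complex Ginzburg--Landau equation, Phys. Rev. Lett. 79 (1997), 4047--4051.

\bibitem{amn} A. Ambrosetti, A. Malchiodi and W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres. I, Comm. Math. Phys. 235 (2003), 427--466.

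\bibitem{ak} I.S. Aranson and L. Kramer, The world of the complex Ginzburg--Landau equation, Rev. Modern Phys. 74 (2002), 99--143.

\bibitem{cdw} T. Cazenave, F. Dickstein and F.B. Weissler, Standing waves of the complex Ginzburg--Landau equation, Nonlinear Anal. 103 (2014), 26--32; arXiv:1301.5526.

\bibitem{cdp} R. Cipolatti, F. Dickstein and J.-P. Puel, Existence of standing waves for the complex Ginzburg--Landau equation, J. Math. Anal. Appl. 422 (2015), 579--593; arXiv:1404.6461.

\bibitem{cf} S. Correia and M. Figueira, Some stability results for the complex Ginzburg--Landau equation, arXiv:1809.10913.

\bibitem{cf2} S. Correia and M. Figueira, A note on bifurcations from eigenvalues of the Dirichlet-Laplacian with arbitrary multiplicity, arXiv:2204.12829.

\bibitem{hs} L.M. Hocking and K. Stewartson, On the nonlinear response of a marginally unstable plane parallel flow to a two-dimensional disturbance, Proc. Roy. Soc. London Ser. A 326 (1972), 289--313.

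\bibitem{km} T. Kapitula and S. Maier-Paape, Spatial dynamics of time periodic solutions for the Ginzburg--Landau equation, Z. Angew. Math. Phys. 47 (1996), 265--305.

\bibitem{ll} L.D. Landau and E.M. Lifshitz, Quantum Mechanics: Non-Relativistic Theory, 3rd ed., Pergamon Press, Oxford, 1977.

\bibitem{ma} B.A. Malomed, Bound solitons in the nonlinear Schr\"odinger--Ginzburg--Landau equation, Phys. Rev. A 44 (1991), 6954--6957.

\bibitem{mm} L. Modica and S. Mortola, Un esempio di $\Gamma^-$-convergenza, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem{nist} F.W.J. Olver, D.W. Lozier, R.F. Boisvert and C.W. Clark (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, Cambridge, 2010.

\bibitem{ps} N.R. Pereira and L. Stenflo, Nonlinear Schr\"odinger equation including growth and damping, Phys. Fluids 20 (1977), 1733--1734.

\bibitem{sh} W. van Saarloos and P.C. Hohenberg, Fronts, pulses, sources and sinks in generalized complex Ginzburg--Landau equations, Phys. D 56 (1992), 303--367.

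\bibitem{tvz} D. Turaev, A.G. Vladimirov and S. Zelik, Chaotic bound state of localized structures in the complex Ginzburg--Landau equation, Phys. Rev. E 75 (2007), 045601.

\end{thebibliography}

\end{document}
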